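# Coherent Recollisions and Relaxation in Clouds of Trapped Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the Schrödinger equation, we calculate the damping of shape oscillations and the decay of temperature anisotropy for bosons in an axially symmetric harmonic trap. The result is exact to first order in the density, for any $s$-wave phase shift, in the limit $k_BT/\hbar\omega\to\infty$. For incommensurate trap frequencies it proves the rates that Kavoulakis, Pethick, and Smith obtained from the Boltzmann equation. Near every rational frequency ratio those rates fail, because colliding pairs meet again coherently. Axial-radial thermalization can then be exponentially slow, while the radial quadrupole mode can be damped at first order in the scattering length. We also give the leading correction due to degeneracy.

---

The return of a trapped cloud to equilibrium is a standard probe of atomic collisions. The decay of shape oscillations has been measured above the condensation temperature $T_c$ [1,2], and the equalization of temperatures along different axes is used to find cross sections [3]. Frequency ratios can be set accurately, and one trap has been made spherical to two parts in a thousand [4]. Such experiments are analyzed with the Boltzmann equation, since $k_BT$ far exceeds the oscillator quantum. In this Letter we show that this condition is not sufficient, and we find the rates that apply when the Boltzmann equation fails.

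For the collisionless regime, Kavoulakis, Pethick, and Smith (KPS) [5] derived variational rates for the axial mode, the radial modes with $m_z=0$ and $2$, and the temperature anisotropy. In a nondegenerate gas these are $n(0)\sigma\bar v$ times $1/15$, $1/30$, $1/10$, and $1/5$, respectively. Here $n(0)$ is the central density, $\sigma$ the cross section, and $\bar v$ the mean thermal speed. KPS assumed that the trap levels are smeared out. Better trial functions lower the mode rate by 0.8% and the temperature rate by about 7% [6], and the crossover to hydrodynamics has also been treated [7]. All this work uses the collision integral of a bulk gas. Petrov and Shlyapnikov calculated the effect of discrete levels on thermalization for tight confinement along one axis, where it matters for $k_BT\lesssim\hbar\omega_z$ [8].

Repeated collisions are known to invalidate the Boltzmann equation for a classical Lorentz gas in a magnetic field [9], and exact resonances play a similar role in wave kinetics [10]. We borrow two tools from earlier work: the virial expansion of correlation functions [11], and the solution for two trapped atoms with a short-range interaction [12]. To our knowledge, their consequences for relaxation at $k_BT\gg\hbar\omega$ have not been derived before.

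We use units with $\hbar=k_BT=1$ and measure energies from the oscillator ground state. The trap frequencies are $\omega_\perp$ and $\omega_z$, and $a_x,a_y,a_z$ are the lowering operators. The four trial functions of KPS correspond to the sums over atoms of

$$
\begin{aligned}
A_z&=\omega_z a_z^2, & \Omega&=2\omega_z, & s&=2,\\
A_0&=\omega_\perp(a_x^2+a_y^2), & \Omega&=2\omega_\perp, & s&=4,\\
A_2&=\omega_\perp(a_x^2-a_y^2), & \Omega&=2\omega_\perp, & s&=4,\\
A_T&=\omega_z a_z^\dagger a_z-\tfrac12\omega_\perp(a_x^\dagger a_x+a_y^\dagger a_y), & \Omega&=0, & s&=\tfrac32 .
\end{aligned}\tag{1}
$$

Without interactions $A(t)=Ae^{-i\Omega t}$. The number $s$ is the classical thermal average of $|A|^2$ for one atom. With $\delta A=A-\langle A\rangle$, we define

$$
C(t)=e^{i\Omega t}\frac{\langle\delta A^\dagger\,\delta A(t)\rangle}{\langle\delta A^\dagger\delta A\rangle},\qquad
\Gamma=4\eta^2\!\int_0^\infty\! dt\,e^{-2\eta t}\,[1-\mathrm{Re}\,C(t)].\tag{2}
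$$

Thus $\Gamma$ is the rate of decay observed over a time $1/2\eta$. We calculate its term of first order in the fugacity $z_0$, which to this order equals $n(0)(2\pi/m)^{3/2}$. In Boltzmann theory that term is independent of $\eta$ and is precisely the KPS variational quotient, because each trial function is an eigenfunction of the free motion.

The semiclassical limit is $\omega_\perp\to0$, with $\eta/\omega_\perp$ fixed and $\omega_z/\omega_\perp\to\lambda$, where $0<\lambda<\infty$. If $\lambda=p/q$ in lowest terms, we set

$$
\omega_0=\frac{\omega_\perp}{q},\qquad \Delta=\omega_z-p\omega_0,\qquad
\xi=\frac{k_BT\,\Delta}{2\hbar\omega_0\omega_z},\qquad \kappa=\frac{\pi\eta}{2\omega_0}.\tag{3}
$$

We call the limit *resonant* if $\xi$ tends to a finite value, and *nonresonant* if $\lambda$ is irrational or $|\xi|\to\infty$. Up to the choice of a subsequence, there are no other possibilities.

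The relative motion of a pair has Hamiltonian $H=H_0+V$, where $H_0$ is an oscillator of mass $m/2$. We represent the $s$-wave interaction by

$$V=g|\phi\rangle\langle\phi|,\qquad |\phi\rangle=\gamma(H_0)|\mathbf r=0\rangle .$$

The form factor $\gamma(E)$ is smooth, positive for $0\le E<\Lambda$, and zero above $\Lambda$. In free space this interaction has a phase shift $\delta(E)$ given by

$$
-\pi\varrho\gamma^2\cot\delta=\frac1g-\mathcal P\!\int dE'\,\frac{\varrho(E')\gamma^2(E')}{E-E'},\qquad \varrho(E)=\frac{mk}{4\pi^2},\quad k=\sqrt{mE},\tag{4}
$$

with $\delta=0$ above $\Lambda$. The rates will depend on $V$ only through $\delta$. Taking $\Lambda\to\infty$ at the end, with the usual adjustment of $g$, gives the contact interaction, for which $k\cot\delta=-1/a_{\rm sc}$.

The first step is to reduce Eq. (2) to a two-body problem. Let $X=e^{i\Omega t}A(t)-A$. By stationarity,

$$2(1-\mathrm{Re}\,C)=\langle\delta X^\dagger\delta X\rangle/\langle\delta A^\dagger\delta A\rangle .$$

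The operator $X$ vanishes for a single atom. For two atoms, $A$ is the sum of a center-of-mass part, which evolves freely, and a relative part of the same form (1). To leading order the numerator is therefore $z_0^2Z_1\mathrm{Tr}\,e^{-H}X^\dagger X$, where $Z_1$ is the one-atom partition function and the trace is over the relative motion. Odd states do not contribute to it. The denominator is $z_0Z_1s$, up to a factor that tends to one. In terms of the eigenstates $a,b$ of $H$, with $\nu=E_b-E_a+\Omega$,

$$
\Gamma=\frac{2z_0\eta}{s}\sum_{ab}e^{-E_a}|A_{ba}|^2\frac{\nu^2}{\nu^2+4\eta^2}
=\frac{z_0}{\pi s}\int dE\;\eta^2\big\|Y e^{-H/2}\big\|^2 .\tag{5}
$$

Here $\|\cdot\|$ is the Hilbert-Schmidt norm, and

$$
Y=G'A-AG=G'[V,A]G,\tag{6}
$$

with $G=(w-H)^{-1}$ and $w=E+i\eta$. A prime on a resolvent, or on $\tau$ below, means that $w$ is replaced by $w-\Omega$. The second form in Eq. (5) follows from $Y_{ba}=A_{ba}\nu/[(w-E_a)(w-E_a-\nu)]$ on integrating the product of two Lorentzians.

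Let $G_0=(w-H_0)^{-1}$. We have $G=G_0+G_0|\phi\rangle\tau\langle\phi|G_0$, where $\tau^{-1}=g^{-1}-\langle\phi|G_0|\phi\rangle$. Since $G_0'A=AG_0$,

$$
Y=\tau'\,G_0'|\phi\rangle\langle\phi|G_0'A-\tau\,AG_0|\phi\rangle\langle\phi|G_0 .\tag{7}
$$

Three estimates allow us to take the limit under the integral in Eq. (5). The commutator $[V,A]$ acts within the span of the oscillator states of energy at most $\Lambda+\Omega$. This space is invariant under $H$, and $H$, $A$, and $A^\dagger$ are uniformly bounded on it. The norms $\|\phi\|$ and $\|[V,A]\|$ are also uniformly bounded.

(i) Outside a fixed finite interval of $E$, Eq. (6) gives $\|Y\|=O(E^{-2})$. This region contributes $O(\eta^2)$ to the integral.

(ii) Since $|\tau|^{-1}\ge|\mathrm{Im}\langle\phi|G_0|\phi\rangle|=\eta\|G_0\phi\|^2$, Eq. (7) gives $\eta\|Y\|=O(1)$ for all $E$ and $\eta$.

(iii) Inside the interval, $G(e^{-H/2}-e^{-E/2})$ is a uniformly bounded operator, and

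$$\eta^2\!\int dE\,\|G'[V,A]\|^2=\pi\eta\,\|[V,A]\|^2\to0 .$$

Hence $e^{-H/2}$ may be replaced by $e^{-E/2}$.

By dominated convergence, it remains to find $\eta^2\|Y\|^2$ for almost every $E$. Outside $[0,\Lambda]$ it tends to zero, except at isolated bound-state energies, because $\tau$ and $G_0\phi$ stay bounded there.

The interaction couples only the states $|ij\rangle$ that have zero axial angular momentum, $2i$ radial quanta, and $2j$ axial quanta. Their energy is $E_{ij}=E_\perp+E_z$, with $E_\perp=2\omega_\perp i$ and $E_z=2\omega_zj$. We choose their wave functions $\psi_{ij}$ at the origin to be positive. Then

$$
\psi_{ij}^2=\Big(\frac{m}{2\pi}\Big)^{3/2}\omega_\perp\sqrt{\omega_z}\,\binom{2j}{j}4^{-j}
\simeq(2\omega_\perp)(2\omega_z)\frac{m^{3/2}}{8\pi^2\sqrt{E_z}},\tag{8}
$$

where the last form holds for $j\gg1$. If we write $E_z=Ec^2$, this weight becomes $\varrho(E)\,dE\,dc$ with $0<c<1$.

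We need sums over these states of a real smooth function $h(E_\perp,E_z)$ of bounded support. For fixed $j$, and with $x=E-E_z$,

$$
2\omega_\perp\sum_i\frac{h}{w-E_{ij}}
=\mathcal P\!\int_0^\infty\!\frac{h\,dE_\perp}{x-E_\perp}
+\pi\theta(x)\,h(x,E_z)\cot\frac{\pi(w-E_z)}{2\omega_\perp}+o(1),\tag{9}
$$

uniformly for $|x|$ bounded away from zero. For $x<0$ the left side is a Riemann sum. For $x>0$, subtract the constant $h(x,E_z)$ on the interval $0<E_\perp<2x$. The subtracted piece gives the partial-fraction series of the cotangent, and the rest is a Riemann sum of a bounded function. The same subtraction bounds the left side by $O(1+|\ln(|x|+\eta)|)$ near $x=0$. Consequently, for $E>0$, the values of $j$ with small $|x|$ contribute arbitrarily little. So do those with small $E_z$.

To sum over $j$ we use $\cot y=-i(1+2\sum_{l\ge1}e^{2ily})$, which converges geometrically because $\eta/\omega_\perp$ is fixed. The $l$th term describes a pair that returns to the axis after $l$ radial half-periods. It contains the factor $\exp(-2\pi i\,lj\,\omega_z/\omega_\perp)$, so summation by parts shows that it vanishes in the limit unless $l\lambda$ is an integer.

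For $\lambda=p/q$ and $l=qM$, that factor equals $\exp(-2\pi iM\xi E_z)$. If $|\xi|\to\infty$, summation by parts again gives zero. If $\xi$ stays finite, the sum over $j$ is a Riemann sum. Collecting the surviving terms, we obtain, locally uniformly in $E>0$,

$$
\sum_{ij}\frac{\psi_{ij}^2h}{w-E_{ij}}
=\mathcal P\!\int dE'\frac{\varrho(E')}{E-E'}\int_0^1\!dc\,h
+\pi\varrho(E)\int_0^1\!dc\,h\,Q(c)+o(1).\tag{10}
$$

The function $h$ is evaluated on the shell of energy $E'$ in the first term and $E$ in the second, and

$$
Q(c)=\begin{cases}-i, & \text{nonresonant},\\ \cot(\chi+i\kappa-\pi\xi Ec^2), & \text{resonant},\end{cases}\tag{11}
$$

with $\chi=\pi E/2\omega_0$. We put $P(c)=-\mathrm{Im}\,Q(c)$. In the resonant case $P(c)=P_\kappa(\chi-\pi\xi Ec^2)$, where

$$
P_\kappa(y)=\frac{\sinh2\kappa}{\cosh2\kappa-\cos2y}=\sum_{M=-\infty}^\infty e^{-2\kappa|M|+2iMy}\ \ge\ \tanh\kappa .\tag{12}
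$$

With $h=\gamma^2$, Eqs. (4) and (10) give

$$\tau^{-1}=-\pi\varrho\gamma^2\Big(\cot\delta+\int_0^1 Q\,dc\Big)+o(1).$$

For $0<E<\Lambda$ this is bounded away from zero, since $P$ is. The shift $w\to w-\Omega$ changes $\chi$ by $\pi q$ or by $\pi p+o(1)$, so $\tau'-\tau\to0$.

The remaining factors in $\|Y\|^2$ are scalar products of the vectors in Eq. (7). For $A_z$, $A_0$, and $A_T$, the oscillator matrix elements show that both $A\phi$ and $A^\dagger\phi$ have components $\psi_{ij}[\gamma\alpha+O(\omega_\perp)]$, where $\alpha=-E_z$, $-E_\perp$, and $E_z-E_\perp/2$, respectively. For example,

$$(A_z\phi)_{ij}=-\omega_z(2j+1)\,\psi_{ij}\,\gamma(E_{ij}+2\omega_z).$$

By the imaginary part of Eq. (10), each scalar product is asymptotically $(\pi\varrho\gamma^2/\eta)I_l$, where $I_l=\int_0^1\alpha^lP\,dc$ and $l=0,1,2$. Hence

$$\eta^2\|Y\|^2=\frac{2(I_0I_2-I_1^2)}{|\cot\delta+\int Q\,dc|^2}+o(1).$$

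For $A_2$, the vectors $A_2|ij\rangle$ are orthogonal to one another and to all the states $|i'j'\rangle$, since they carry angular momentum $\pm2$. Their squared norm is $E_\perp^2/2+O(\omega_\perp)$, and the same holds for $A_2^\dagger|ij\rangle$. In this case $I_1$ is absent, and $\alpha^2$ is replaced by $E_\perp^2/2$ in $I_2$.

Finally, the integration over $E$ averages the rapidly varying phase $\chi$. We arrive at our main result,

$$
\boxed{\;\Gamma=\frac{z_0}{\pi s}\int_0^\infty\! dE\,e^{-E}\int_0^\pi\frac{d\chi}{\pi}\;
\frac{\int_0^1dc\int_0^1dc'\,P(c)P(c')\,D(c,c')}{\big|\cot\delta(E)+\int_0^1Q(c)\,dc\big|^2}\;}\tag{13}
$$

in which

$$
D_z=D_0=\tfrac49D_T=E^2(c^2-c'^2)^2,\qquad
D_2=\tfrac12E^2\big[(1-c^2)^2+(1-c'^2)^2\big].\tag{14}
$$

No assumption of molecular chaos has been made. The last integrand in Eq. (13) is at most $\max D$, because the denominator is at least $(\int P\,dc)^2$. This bound justifies the limit $\Lambda\to\infty$ and the limit $\kappa\to0$ taken below. One also sees that $\Gamma_0:\Gamma_z:\Gamma_T=1:2:6$ in all cases.

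In a nonresonant trap $P=1$, and the denominator is $1/\sin^2\delta$. The double integrals of $D_z$ and $D_2$ are $8E^2/45$ and $8E^2/15$. The rates, which we denote by $\Gamma^B$, are therefore

$$
\Gamma^B_z=\frac{4z_0}{45\pi}\int_0^\infty\! dE\,E^2e^{-E}\sin^2\delta,\qquad \Gamma^B_2=\tfrac32\Gamma^B_z .\tag{15}
$$

With $\sigma=8\pi\sin^2\delta/k^2$, these are the KPS expressions for a general cross section. For $\sin\delta=-ka_{\rm sc}$ they give $\Gamma_z^B=8z_0ma_{\rm sc}^2/15\pi=n(0)\sigma\bar v/15$. Thus incommensurability alone suffices for the KPS rates, and no smearing of the levels has to be assumed.

The opposite extreme is an exactly commensurate trap, $\xi=0$, for which $Q$ is independent of $c$. The identity $\cot\delta+\cot y=\sin(y+\delta)/(\sin\delta\sin y)$ gives

$$\frac{P^2}{|\cot\delta+Q|^2}=\sin^2\!\delta\;P_\kappa(\chi)P_\kappa(\chi+\delta).$$

On averaging over $\chi$, we find that all four rates follow from Eq. (15) by the substitution

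$$
\sin^2\delta\ \to\ \sin^2\delta\;\frac{\sinh4\kappa}{\cosh4\kappa-\cos2\delta}.\tag{16}
$$

The right side equals $(1-e^{-4\kappa})\sum_{M\ge0}e^{-4\kappa M}[\sin^2(M+1)\delta-\sin^2M\delta]$. Inverting the Laplace transform (2), we see that $1-\mathrm{Re}\,C$ is linear between the times $t_M=M\pi/\omega_0$, and that for the axial mode

$$
1-\mathrm{Re}\,C(t_M)=\frac{4z_0}{45\,\omega_0}\int_0^\infty\! dE\,E^2e^{-E}\sin^2M\delta .\tag{17}
$$

The other three cases have the same relative factors as in Boltzmann theory. The inversion holds pointwise in time. Indeed, $\|Xe^{-H/2}\|$ is subadditive in $t$, and its square is $O(t)$ by estimates (i) and (ii) with $2\eta=1/t$. The functions concerned are therefore equicontinuous on the scale $1/\omega_0$.

Boltzmann theory would have $M\sin^2\delta$ in place of $\sin^2M\delta$. The difference arises because the scattered wave is refocused at each time $t_M$, so that phase shifts add rather than probabilities. For $M|\delta|\ll1$ the loss of amplitude at time $t_M$ is $\omega_0\Gamma^Bt_M^2/\pi$, which is $M$ times the Boltzmann value. At unitarity, $\delta=\pi/2$, every second collision undoes the preceding one.

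Next consider a slightly detuned trap, $\xi\neq0$, at long times, $\kappa\to0$. The function $P$ concentrates at the roots $c_l\in(0,1)$ of $\xi Ec^2=\chi/\pi\pmod1$, with weights $r_l=1/(2|\xi|Ec_l)$. Writing $S=\mathcal P\!\int_0^1\cot(\chi-\pi\xi Ec^2)\,dc$, we obtain the finite rate

$$
\Gamma=\frac{z_0}{\pi s}\int_0^\infty\! dE\,e^{-E}\int_0^\pi\frac{d\chi}{\pi}\,
\frac{\sum_{ll'}r_lr_{l'}D(c_l,c_{l'})}{(\cot\delta+S)^2+\big(\sum_lr_l\big)^2}.\tag{18}
$$

The axial energies $Ec_l^2$ of these channels differ by multiples of

$$
\mathcal E=\frac{k_BT}{|\xi|}=\frac{2\hbar\omega_0\omega_z}{|\Delta|}.\tag{19}
$$

The two ladders of levels act as a vernier, and magnify the quantum $2\hbar\omega_z$ by the factor $\omega_0/|\Delta|$. It is $\mathcal E$ that must be small compared with $k_BT$ for Boltzmann theory to hold.

For $E<\mathcal E$ there is at most one channel, and $D_T$ then vanishes. For $E>\mathcal E$ the last integrand of Eq. (18) is at most twice the variance of a quantity whose range is $3E/2$, and hence at most $9E^2/8$. It follows that for *every* phase shift

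$$
\Gamma_T=3\Gamma_z=6\Gamma_0\le\frac{3z_0}{4\pi}\,(\mathcal E^2+2\mathcal E+2)\,e^{-\mathcal E}.\tag{20}
$$

Exchange of energy between the axial and radial motions is thus thermally activated, although many oscillator levels are occupied in every direction.

The $m_z=2$ mode behaves differently, because a collision within one channel still randomizes the azimuthal direction. For $E<\mathcal E$ we label the single root by $c$, so that $d\chi/\pi=dc/r$. For small $\xi$,

$$\frac Sr\to\frac{\mathrm{sgn}\,\xi}{\pi}\ln\frac{1+c}{1-c}.$$

Let $a_{\rm sc}$ and $\xi$ tend to zero at fixed $y=2\hbar\xi/(a_{\rm sc}\sqrt{mk_BT})$. Energies above $\mathcal E$ are then exponentially rare. With $U_0=4\pi\hbar^2a_{\rm sc}/m$, Eq. (18) becomes

$$
\Gamma_2\simeq\frac{n(0)|U_0|}{\hbar}\,\frac{|y|}{4\sqrt{2\pi}}\int_0^\infty\! dE\,E^3e^{-E}\!\int_0^1\!\frac{c\,(1-c^2)^2\,dc}{1+\big[\frac1\pi\ln\frac{1+c}{1-c}-yc\sqrt E\,\big]^2}.\tag{21}
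$$

This rate is of first order in the scattering length. It exceeds the KPS value by a factor of order $1/k|a_{\rm sc}|$, where $k$ is a thermal wave number.

Closed forms are obtained by expanding Eq. (13) to second order in $a_{\rm sc}$ at fixed $\kappa$ and $\xi$. Since $|Q|\le\coth\kappa$, the denominator becomes $(ka_{\rm sc})^{-2}$. By Eq. (12), the average of $P(c)P(c')$ over $\chi$ is $P_{2\kappa}(\pi\xi x)$, where $x=|E_z-E_z'|$. We change variables by $E\,dc\,dc'=dE_z\,dE_z'/(4\sqrt{E_zE_z'})$, integrate over $E>\max(E_z,E_z')$, and use

$$\int_0^\infty \frac{e^{-u}\,du}{\sqrt{u(u+x)}}=e^{x/2}K_0(x/2),$$

where $K_0$ is the modified Bessel function. The result is $\Gamma=\Gamma^BF(\xi)$, with

$$
\begin{aligned}
F_z=F_0=F_T&=\frac{15}{32}\int_0^\infty\! dx\;x^2\,e^{-x/2}K_0(x/2)\,P_{2\kappa}(\pi\xi x),\\
F_2&=\frac{5}{32}\int_0^\infty\! dx\,\big(2+x+\tfrac12x^2\big)e^{-x/2}K_0(x/2)\,P_{2\kappa}(\pi\xi x).
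\end{aligned}\tag{22}
$$

Both factors equal one when $P_{2\kappa}$ is replaced by its mean, which is unity. For $\kappa\to0$, $F_2$ grows as $(5\mathcal E/32)\ln(1/\kappa)$, a growth that the full denominator in Eq. (18) cuts off. In the same limit

$$
F_T=\frac{15}{32}\,\mathcal E^3\sum_{l=1}^\infty l^2e^{-l\mathcal E/2}K_0(l\mathcal E/2).\tag{23}
$$

This tends to one for $\mathcal E\to0$ and to $(15\sqrt\pi/32)\,\mathcal E^{5/2}e^{-\mathcal E}$ for large $\mathcal E$. For $\mathcal E/k_BT=2$, $5$, and $10$, it is approximately $0.89$, $0.31$, and $0.012$.

Degeneracy may be included at the same order in the interaction. The operator $X$ is then a two-body operator linear in $g$, and averages are taken in the ideal gas. Wick's theorem splits $\langle\delta X^\dagger\delta X\rangle$ into a Hartree-Fock part, which we omit as KPS do, and the collisional part

$$\mathrm{Tr}\big[f^0_1f^0_2\,X^\dagger(1+f^0_1)(1+f^0_2)X\big].$$

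Here $f^0_1$ and $f^0_2$ are the Bose functions of the one-atom Hamiltonians $\epsilon_1$ and $\epsilon_2$. At the next order in the fugacity there are four terms. Each has one extra factor $z_0e^{-\epsilon_1}$ or $z_0e^{-\epsilon_2}$, acting before or after the collision.

For each axis $n$, put $x_n=e^{-\omega_n}$, so that $e^{-\epsilon_1}$ is the normal-ordered form of $\exp[-\sum_n(1-x_n)a_{1n}^\dagger a_{1n}]$. Its thermal average over the center of mass is a Gaussian integral over coherent states. It gives the following operator on the relative motion:

$$
\prod_n\frac{2}{2+x_n}\Big(\frac{1+2x_n}{2+x_n}\Big)^{a_n^\dagger a_n}\ \to\ \frac8{27}\,e^{-H_0/3}.\tag{24}
$$

As in estimate (iii), $H_0$ may be replaced by $E$ on either side of $Y$. The weight $e^{-E}$ thus becomes $e^{-4E/3}$. Rescaling $E$, we find that the four terms add

$$4\cdot\tfrac8{27}\cdot\big(\tfrac34\big)^4z_0F(3\xi/4)=\tfrac38z_0F(3\xi/4)$$

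to $F(\xi)$. The variance of $A$ acquires the factor $1+z_0/16$, and the number of atoms fixes $z_0(1+z_0/8)=\zeta(3)(T_c/T)^3$ to this order. With $\Gamma^B$ evaluated at the classical central density, we have to leading order in $(T_c/T)^3$

$$
\Gamma=\Gamma^B\left\{F(\xi)+\frac{3}{16}\zeta(3)\Big(\frac{T_c}{T}\Big)^3\big[2F(3\xi/4)-F(\xi)\big]\right\}.\tag{25}
$$

For $F=1$ this reproduces all four KPS formulas, including their degeneracy correction.

In applying these results to experiment, their scope should be kept in mind. They are exact coefficients in an expansion in density, and they describe the first stage of the decay, as the variational quotient does in Boltzmann theory. We have not bounded the higher terms of the expansion, and we make no claim about the late stages of relaxation. On physical grounds we expect those terms to be small when $\Gamma$ and $n(0)|U_0|/\hbar$ are small compared with $\eta$, and anharmonic level shifts must be small on the same scale. Resolving the resonances requires $\eta\ll\omega_0$, and the long-time forms require in addition $\eta\ll\omega_0|\xi|$. The rubidium experiment [1] analyzed by KPS had $n(0)U_0\approx2\hbar\omega_\perp$ and $\omega_z/\omega_\perp=\sqrt8$, so our results do not call that comparison into question.

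The effects should instead be sought in dilute clouds in very harmonic traps. For $k_BT=40\,\hbar\omega_\perp$ and $\omega_z/\omega_\perp$ close to 2, a detuning of $\omega_z$ by 1% gives $\mathcal E=5k_BT$. Equation (23) then predicts thermalization about three times slower than the Boltzmann rate, and halving the detuning increases this factor to about 85. A cross section deduced from temperature relaxation in such a trap would be correspondingly too small. A measurement of $\Gamma_2/\Gamma_T$ as the frequency ratio is swept through a rational value would test the theory without a precise calibration of the density, since Boltzmann theory fixes this ratio of initial rates at $1/2$.

---

[1] D. S. Jin *et al.*, Phys. Rev. Lett. **78**, 764 (1997).

[2] M.-O. Mewes *et al.*, Phys. Rev. Lett. **77**, 988 (1996); D. M. Stamper-Kurn *et al.*, *ibid.* **81**, 500 (1998).

[3] C. R. Monroe *et al.*, Phys. Rev. Lett. **70**, 414 (1993); M. Arndt *et al.*, *ibid.* **79**, 625 (1997).

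[4] D. S. Lobser *et al.*, Nature Phys. **11**, 1009 (2015).

[5] G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev. Lett. **81**, 4036 (1998); cond-mat/9804193.

[6] G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev. A **61**, 053603 (2000); cond-mat/9910081.

[7] D. Guéry-Odelin, F. Zambelli, J. Dalibard, and S. Stringari, Phys. Rev. A **60**, 4851 (1999); U. Al Khawaja, C. J. Pethick, and H. Smith, J. Low Temp. Phys. **118**, 127 (2000).

[8] D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A **64**, 012706 (2001); see also I. Bouchoule *et al.*, *ibid.* **65**, 033402 (2002).

[9] A. V. Bobylev, F. A. Maaø, A. Hansen, and E. H. Hauge, Phys. Rev. Lett. **75**, 197 (1995).

[10] V. S. L'vov and S. Nazarenko, Phys. Rev. E **82**, 056322 (2010); Y. Deng and Z. Hani, arXiv:2207.08358.

[11] H. Hu, X.-J. Liu, and P. D. Drummond, Phys. Rev. A **81**, 033630 (2010); K. Fujii and Y. Nishida, *ibid.* **103**, 053320 (2021).

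[12] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998); Z. Idziaszek and T. Calarco, Phys. Rev. A **74**, 022712 (2006).
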